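\documentclass{amsart}

\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\cA}{\cat{A}}
\newcommand{\cT}{\cat{T}}
\newcommand{\cI}{\cat{I}}
\newcommand{\cJ}{\cat{J}}
\newcommand{\cP}{\cat{P}}
\newcommand{\cQ}{\cat{Q}}
\newcommand{\cS}{\cat{S}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Ser}{Ser}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vect}{vect}
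\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\title{Tensor extriangular geometry via derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The radical thick tensor ideals of a tensor extriangulated category are known to be classified by an abstract spectral space. We show that, away from the Serre ideals, this space agrees piecewise with the Balmer spectrum of the derived category. For rigid categories we classify all thick tensor ideals by their supports in the latter spectrum, and we determine exactly which supports occur. For abelian categories these supports still distinguish the radical ideals. In general they do not: we construct a tensor exact category with a prime ideal that no triangulated category detects.
\end{abstract}

\maketitle

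\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many symmetric monoidal categories in algebra and geometry are exact rather than triangulated; representations and vector bundles are the standard examples. Bennett-Tennenhaus, Goodbody, Letz and Shah \cite{BGLS} treat both kinds at once through the notion of a tensor extriangulated category. They extend Balmer's theorem \cite{Bal05} to this setting: the radical thick tensor ideals of such a category $\cA$ correspond to the Thomason subsets of the space $\Spc(\cA)$ of prime ideals. That space is built from the lattice it classifies, so to use the theorem one still has to identify it.

In this paper we sharpen the classification by expressing it in terms of tensor triangular geometry, where many spectra are known. We also show where this stops being possible.

In Section~\ref{sec:hulls} we consider \emph{triangulated hulls} $\cA\subseteq\cT$. The bounded derived category of a weakly idempotent complete tensor exact category is one, and so is its analogue for exact $\infty$-categories. Restriction of primes gives a continuous map
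\[
\pi\colon \Spc(\cT)\to\Spc(\cA)\,.
\]
Its behaviour is governed by the \emph{Serre} ideals, those closed under admissible subobjects and quotients. We write $\overline{\cI}$ for the smallest radical Serre ideal containing an ideal $\cI$. Apart from its rigid case, the following is proved in Section~\ref{sec:comparison}.

\begin{introthm}\label{thmA}
Let $\cA$ be an essentially small tensor extriangulated category.
\begin{enumerate}
\item Every prime of $\cA$ that is not Serre is the kernel of an extriangulated functor to a triangulated category.
\end{enumerate}
Suppose further that $\cT$ is a triangulated hull of $\cA$.
\begin{enumerate}
\setcounter{enumi}{1}
\item Exactly one prime of $\cT$ lies over each prime of $\cA$ that is not Serre. For every inflation $K\to X$ the map $\pi$ is a homeomorphism over $\supp_\cA(K)\setminus\supp_\cA(X)$.
\item A radical thick tensor ideal $\cI$ of $\cA$ is determined by $(\overline{\cI},\supp_\cT(\cI))$.
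\item If $\cA$ is rigid, or if $\cA$ is abelian and $\cT=\Db(\cA)$, then $\pi$ is surjective and $\cI$ is determined by $\supp_\cT(\cI)$ alone.
\end{enumerate}
\end{introthm}

For arbitrary $\cA$ we do not describe which pairs occur in (3). For rigid $\cA$ we do so in Section~\ref{sec:rigid}. To a Serre ideal $\cS$ we attach the subset
\[
\core(\cS):=\bigcup_{K\in\cS}\ \bigcap_{K\rightarrowtail X}\supp_\cT(X)\subseteq\Spc(\cT)\,,
\]
where the intersection runs over all inflations with source $K$.

\begin{introthm}\label{thmB}
Let $\cA$ be a rigid tensor extriangulated category with triangulated hull $\cT$. Then $\cI\mapsto(\overline{\cI},\supp_\cT(\cI))$ is a bijection
\[
\left\{\begin{array}{c}\text{thick tensor}\\ \text{ideals of }\cA\end{array}\right\}
\longleftrightarrow
\left\{(\cS,V)\ \middle|\ \begin{array}{c}\cS\text{ a Serre ideal, } V\subseteq\Spc(\cT)\text{ Thomason,}\\ \core(\cS)\subseteq V\subseteq\supp_\cT(\cS)\end{array}\right\}.
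\]
\end{introthm}

We use this to describe $\Spc(\cA)$ for:
\begin{itemize}
\item rigid exact categories in which every non-zero object is faithful, where it arises from $\Spc(\Db(\cA))$ by collapsing one closed subset; see Corollary~\ref{cor:collapse};
\item vector bundles, and projective modules over any commutative ring; see Example~\ref{ex:bundles}; and
\item equivariant vector bundles for a finite group; see Example~\ref{ex:equivariant}.
\end{itemize}

One would like $\pi$ to be surjective with no hypothesis on $\cA$, and bijective at least when $\cA$ is both rigid and abelian. In Section~\ref{sec:counter} we disprove both statements.

\begin{introthm}\label{thmC}\leavevmode
\begin{enumerate}
\item Over every field there is an idempotent complete Hom-finite tensor exact category with a prime that is not the kernel of any extriangulated functor. In particular, $\pi$ is not surjective.
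\item There is a rigid abelian tensor category over $\mathbb{C}$, with simple unit and all objects of finite length, for which $\pi$ is not injective.
\end{enumerate}
\end{introthm}

The closest earlier results concern exact categories without a tensor product. Beligiannis and Krause \cite[Appendix~A]{BK08} show that a cofinal thick subcategory is the restriction of a thick subcategory of the derived category; compare Keller's criterion \cite[Theorem~12.1]{Kel96}. When there are enough projectives, Krause and Stevenson \cite{KS13} match up the thick subcategories containing the projectives on the two sides. For $\modu kG$ the resulting spectrum appears in \cite[Example~17]{Kra24} and \cite{BGLS}. Proposition~\ref{prop:lifting} and Lemma~\ref{lem:syzygy} adapt the ideas of \cite{BK08,KS13}, with tensor powers of a single object taking over the role of the projectives. Theorem~\ref{thmA}(1) uses the localisation theory of Nakaoka, Ogawa and Sakai \cite{NOS22}. Spectra of Serre primes in tensor abelian categories are studied in \cite{BKS07,Xu26}.

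%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Triangulated hulls}\label{sec:hulls}

In this section we fix terminology and set up the map $\pi$. Categories are essentially small, and subcategories are full and closed under isomorphisms. For extriangulated categories we refer to \cite{NP19}, and for tensor extriangulated categories to \cite{BGLS}. The \emph{kernel} of an additive functor is the subcategory of objects sent to zero.

\subsection{Ideals and spectra}

Let $\cA$ be a tensor extriangulated category. In an extriangle $K\to X\to K'\dashrightarrow$ the first morphism is an \emph{inflation} and the second a \emph{deflation}. By an \emph{ideal} we always mean a thick tensor ideal: a non-empty subcategory that is closed under direct summands and under tensoring with objects of $\cA$, and has the 2-out-of-3 property for extriangles. Prime ideals are proper. We set
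\[
\supp_\cA(X):=\{\cP\in\Spc(\cA)\mid X\notin\cP\}\quad\text{and}\quad \supp_\cA(\cI):=\bigcup_{X\in\cI}\supp_\cA(X)\,.
\]

We use the following facts from \cite[Section~6]{BGLS}, which go back to \cite{Bal05} in the triangulated case. The space $\Spc(\cA)$ is spectral, and its closed subsets with quasi-compact complement are the supports of objects. Their unions are the \emph{Thomason} subsets. The map $\cI\mapsto\supp_\cA(\cI)$ is a bijection from radical ideals to Thomason subsets, with inverse $V\mapsto\{X\mid\supp_\cA(X)\subseteq V\}$. In particular, a radical ideal is the intersection of the primes containing it. Arguments \emph{by compactness} refer to the constructible topology, which is compact Hausdorff and in which the support of every object is open and closed.

An ideal is \emph{Serre} if it contains the outer terms of every extriangle whose middle term it contains. Let $\Ser(\cA)$ be the set of Serre primes. By the 2-out-of-3 property,
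\begin{equation}\label{eq:nonSerre}
\Spc(\cA)\setminus\Ser(\cA)=\bigcup_{K\rightarrowtail X}\supp_\cA(K)\setminus\supp_\cA(X)\,,
\end{equation}
where the union is over all inflations.

\subsection{Hulls}

We write $\Sigma$ for the suspension of a triangulated category, and call $\Sigma^{-1}\cone(g)$ the \emph{fibre} of a morphism $g$.

\begin{definition}
Let $\cA$ be a tensor extriangulated category that is weakly idempotent complete, so that retracts are direct summands. A \emph{triangulated hull} of $\cA$ is a tensor triangulated category $\cT$ such that:
\begin{enumerate}
\item[(H1)] $\cA$ is an extension-closed monoidal subcategory of $\cT$ and carries the induced structure;
\item[(H2)] $\cA$ generates $\cT$ as a thick subcategory; and
\item[(H3)] for $X,Y\in\cA$ and $n\geq1$, every morphism $X\to\Sigma^nY$ is a composite $X\to\Sigma X_1\to\dots\to\Sigma^{n-1}X_{n-1}\to\Sigma^nY$ with all $X_i\in\cA$.
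\end{enumerate}
\end{definition}

Condition (H3) says that every morphism of positive degree is a cup product of extensions in $\cA$. Weak idempotent completeness is understood whenever we speak of a hull. The definition is self-dual.

\begin{example}
A tensor triangulated category is its own hull. If $\cA$ is a weakly idempotent complete exact category with a biexact symmetric monoidal structure, then $\Db(\cA)$ is a hull. Here (H3) is Yoneda's description of the morphisms $X\to\Sigma^nY$ as $n$-fold extensions.

More generally, let $\cA$ be the homotopy category of a weakly idempotent complete exact $\infty$-category with a biexact symmetric monoidal structure. Its stable hull \cite[Theorem~1]{Kle22} is symmetric monoidal by \cite{NW25}, and satisfies (H1) and (H2). The stable hull is a Verdier quotient of a category with no non-zero morphisms $X\to\Sigma^nY$ for $X,Y\in\cA$ and $n\geq1$, by objects with effaceable homotopy groups; see \cite[Section~2]{Kle22}. So in the quotient each such morphism vanishes on a deflation onto $X$, and (H3) follows by induction on $n$.
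\end{example}

Let $\cT$ be a hull of $\cA$. We define $\pi\colon\Spc(\cT)\to\Spc(\cA)$ by $\pi(\cQ):=\cQ\cap\cA$, so that $\pi^{-1}(\supp_\cA(X))=\supp_\cT(X)$ for $X\in\cA$. For an ideal $\cI$ of $\cA$, let $\langle\cI\rangle$ be the thick subcategory of $\cT$ it generates. This is an ideal of $\cT$ by (H2).

\begin{lemma}\label{lem:image}
A prime $\cP$ of $\cA$ lies in the image of $\pi$ if and only if $\langle\cP\rangle\cap\cA=\cP$.
\end{lemma}

\begin{proof}
If $\cP=\cQ\cap\cA$, then $\langle\cP\rangle\subseteq\cQ$ and the equality follows. Conversely, the equality says that the ideal $\langle\cP\rangle$ avoids the multiplicative family $\cA\setminus\cP$. By \cite[Lemma~2.2]{Bal05} it is then contained in a prime avoiding this family.
\end{proof}

\subsection{Effaceability}

For subcategories $\cat{X},\cat{Y}\subseteq\cT$, let $\cat{X}*\cat{Y}$ consist of the objects $C$ in a triangle $X\to C\to Y\to\Sigma X$ with $X\in\cat{X}$ and $Y\in\cat{Y}$. This operation is associative. For an ideal $\cI$ of $\cA$ and integers $a\leq b$, let $\cI^{[a,b]}$ be the closure under extensions of the subcategories $\Sigma^i\cI$ with $a\leq i\leq b$. It is stable under tensoring with objects of $\cA$, and $\cI^{[0,0]}=\cI$. The union of all $\cI^{[a,b]}$ is a triangulated subcategory, and $\langle\cI\rangle$ consists of the retracts of its objects.

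\begin{lemma}\label{lem:efface}
Let $C\in\cA^{[a,b]}$ and $n>b$. For every morphism $w\colon C\to\Sigma^nX$ with $X\in\cA$ there is an inflation $j\colon X\to M$ with $\Sigma^nj\circ w=0$.
\end{lemma}

\begin{proof}
If $C\in\Sigma^i\cA$ with $i<n$, then by (H3) the morphism $w$ factors through $\Sigma^{n-1}d$ for some extriangle $X\to M\to X'\xrightarrow{d}\Sigma X$. The inflation of this extriangle will do. Now let $C'\to C\to C''\to\Sigma C'$ be a triangle, and assume the claim for $C'$ and $C''$. After composing with an inflation, $w$ vanishes on $C'$ and so factors through $C''$. A second inflation then annihilates it, and inflations are closed under composition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of spectra}\label{sec:comparison}

We now analyse $\pi$ over the primes that are not Serre. Except in Section~\ref{subsec:nohull}, we fix a tensor extriangulated category $\cA$ with a triangulated hull $\cT$.

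\subsection{Cofinal ideals}

The inflation in Lemma~\ref{lem:efface} may lead out of a given ideal. The following condition lets us return to the ideal at the cost of a tensor factor.

\begin{definition}
Let $Z\in\cA$. An ideal $\cI$ is \emph{$Z$-cofinal} if for every $X\in\cI$:
\begin{enumerate}
\item for each inflation $X\to M$ there is a morphism $Z\otimes M\to X'$ with $X'\in\cI$ such that the composite $Z\otimes X\to X'$ is an inflation; and
\item for each deflation $M\to X$ there is a morphism $X'\to Z\otimes M$ with $X'\in\cI$ such that the composite $X'\to Z\otimes X$ is a deflation.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:lifting}
Let $\cI$ be a $Z$-cofinal ideal.
\begin{enumerate}
\item If $a<b$ and $C\in\cI^{[a,b]}$, then $Z^{\otimes N}\otimes C\in\cI^{[a,b-1]}*\Sigma^b\cI$ for $N\gg0$.
\item If $Y\in\langle\cI\rangle\cap\cA$, then $Z^{\otimes N}\otimes Y\in\cI$ for $N\gg0$.
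\end{enumerate}
\end{proposition}

\begin{proof}
Let $w$ be a morphism as in Lemma~\ref{lem:efface} whose target is $\Sigma^nX$ with $X\in\cI$. By that lemma, cofinality and the 2-out-of-3 property, there is an extriangle
\begin{equation}\label{eq:efface}
Z\otimes X\xrightarrow{j}X'\to X''\dashrightarrow\quad\text{in }\cI\quad\text{with}\quad \Sigma^nj\circ(Z\otimes w)=0\,.
\end{equation}

(1) Put $\cat{U}:=\cI^{[a,b-1]}$ and $\cat{X}:=\Sigma^b\cI$. Suppose first that $C\in\cat{X}*\cat{U}$, with triangle
\[
\Sigma^bX\to C\to U\xrightarrow{w}\Sigma^{b+1}X\,.
\]
Choose \eqref{eq:efface} for $w$. Then $\Sigma^bj$ extends to a morphism $g\colon Z\otimes C\to\Sigma^bX'$. By the octahedral axiom the fibre $F$ of $g$ sits in a triangle
\[
\Sigma^{b-1}X''\to F\to Z\otimes U\to\Sigma^bX''\,.
\]
Hence $F\in\cat{U}$, and we have shown that $Z\otimes(\cat{X}*\cat{U})\subseteq\cat{U}*\cat{X}$. As $\cat{U}$ and $\cat{X}$ are closed under extensions, it follows that
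\[
Z\otimes(\cat{U}*\cat{X}*\cat{U}*\cat{X})\subseteq\cat{U}*\cat{X}\,.
\]
So the objects satisfying the conclusion of (1) are closed under extensions. They include $\cat{U}$ and $\cat{X}$, and therefore all of $\cI^{[a,b]}$.

(2) The object $Y$ is a retract of some $C\in\cI^{[a,b]}$ with $a\leq0\leq b$. We are free to tensor $Y$ and $C$ with powers of $Z$. Suppose $b>0$. By (1) we may assume there is a morphism $p\colon C\to\Sigma^bX$ with $X\in\cI$ and with fibre $U\in\cI^{[a,b-1]}$. Choose \eqref{eq:efface} for the composite $Y\to C\to\Sigma^bX$, and let $C'$ be the fibre of $\Sigma^bj\circ(Z\otimes p)$. The split monomorphism $Z\otimes Y\to Z\otimes C$ factors through $C'$, so $Z\otimes Y$ is a retract of $C'$. The octahedral axiom gives a triangle
\[
Z\otimes U\to C'\to\Sigma^{b-1}X''\to\Sigma(Z\otimes U)\,,
\]
whence $C'\in\cI^{[a,b-1]}$. Repeating this we reach $b=0$. The dual argument raises $a$ to $0$ without changing $b$. Thus some $Z^{\otimes N}\otimes Y$ is a retract of an object of $\cI$.
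\end{proof}

\subsection{Primes that are not Serre}

Let $\cP$ be a prime that is not Serre. Choose an extriangle $K\to X\to K'\dashrightarrow$ with $X\in\cP$ and $K\notin\cP$. Then $K'\notin\cP$, and so $Z:=K\otimes K'\notin\cP$. Moreover, there are a deflation and an inflation
\begin{equation}\label{eq:Z}
K\otimes X\twoheadrightarrow Z\rightarrowtail X\otimes K'\quad\text{with}\quad K\otimes X,\ X\otimes K'\in\cP\,.
\end{equation}
This object $Z$ yields the existence of a prime over $\cP$. For uniqueness we need a substitute for taking syzygies of a complex.

\begin{lemma}\label{lem:syzygy}
Let $K\to X\to K'\dashrightarrow$ be an extriangle. For every $C\in\cT$ there is an object $W\in\cA$ with
\[
\supp_\cT(W)\setminus\supp_\cT(X)=\supp_\cT(K\otimes C)\setminus\supp_\cT(X)\,.
\]
\end{lemma}

\begin{proof}
By (H2) some $C\oplus D$ lies in the triangulated subcategory generated by $\cA$. So does $C\oplus\Sigma C$, being the cone of $0\oplus\mathrm{id}_D$. It has the same support as $C$, so we may assume $C\in\cA^{[a,b]}$. We use induction on $b-a$.

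If $a=b$, take $W:=K\otimes\Sigma^{-a}C$. Let $a<b$. The ideal $\cA$ is $\unit$-cofinal, so Proposition~\ref{prop:lifting}(1) gives a morphism $C\to\Sigma^bM$ with $M\in\cA$ and with fibre $U\in\cA^{[a,b-1]}$. Let $C'$ be the fibre of
\[
K\otimes C\to\Sigma^b(K\otimes M)\to\Sigma^b(X\otimes M)\,.
\]
Outside $\supp_\cT(X)$ the objects $C'$ and $K\otimes C$ have the same support. By the octahedral axiom $C'$ is an extension of $\Sigma^{b-1}(K'\otimes M)$ by $K\otimes U$. Hence $C'\in\cA^{[a,b-1]}$, and we apply the induction hypothesis to $C'$.
\end{proof}

\begin{theorem}\label{thm:comparison}
For every inflation $K\to X$ the map $\pi$ restricts to a homeomorphism
\[
\supp_\cT(K)\setminus\supp_\cT(X)\xrightarrow{\ \cong\ }\supp_\cA(K)\setminus\supp_\cA(X)\,.
\]
Consequently $\pi$ is bijective over $\Spc(\cA)\setminus\Ser(\cA)$, and the square
\[
\begin{tikzcd}
\pi^{-1}(\Ser(\cA)) \ar[r,hook] \ar[d] & \Spc(\cT) \ar[d,"\pi"] \\
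\Ser(\cA) \ar[r,hook] & \Spc(\cA)
\end{tikzcd}
\]
is a pushout of topological spaces for the constructible topologies.
\end{theorem}

\begin{proof}
Let $\cP\in\supp_\cA(K)\setminus\supp_\cA(X)$ and take $Z$ as in \eqref{eq:Z}. For any inflation $L\to M$ the composite
\[
Z\otimes L\to Z\otimes M\to X\otimes K'\otimes M
\]
is an inflation with target in $\cP$. Together with the dual observation, this shows that $\cP$ is $Z$-cofinal. As $\cP$ is prime and $Z\notin\cP$, Proposition~\ref{prop:lifting}(2) gives $\langle\cP\rangle\cap\cA=\cP$. So the restricted map is surjective by Lemma~\ref{lem:image}.

By Lemma~\ref{lem:syzygy}, each set $\supp_\cT(C)$ meets $\supp_\cT(K)\setminus\supp_\cT(X)$ in the preimage of a closed set. Hence the source of the restricted map carries the topology induced from its target. Since the source is a $T_0$-space, the map is injective and a homeomorphism.

By \eqref{eq:nonSerre} it follows that $\pi$ is bijective over the complement of $\Ser(\cA)$, which means that the square is a pushout of sets. Also by \eqref{eq:nonSerre}, the subset $\Ser(\cA)$ is closed in the constructible topology. So the topological pushout is quasi-compact, and its continuous bijection to the Hausdorff space $\Spc(\cA)$ is a homeomorphism.
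\end{proof}

\subsection{Classification}

For an ideal $\cI$ of $\cA$ we consider the Thomason subset $\supp_\cT(\cI)=\pi^{-1}(\supp_\cA(\cI))$ and the smallest radical Serre ideal $\overline{\cI}$ containing $\cI$.

\begin{corollary}\label{cor:classification}
Let $\cI$ and $\cJ$ be radical ideals of $\cA$. Then
\[
\cI\subseteq\cJ\quad\Longleftrightarrow\quad\overline{\cI}\subseteq\overline{\cJ}\ \text{ and }\ \supp_\cT(\cI)\subseteq\supp_\cT(\cJ)\,.
\]
The map $\supp_\cT$ is injective on radical ideals if and only if $\pi$ is surjective. In that case $\cI=\{X\in\cA\mid\supp_\cT(X)\subseteq\supp_\cT(\cI)\}$.
\end{corollary}

\begin{proof}
The forward implication is clear. For the converse we show that each prime $\cP\supseteq\cJ$ contains $\cI$. If $\cP$ is Serre, then $\cP\supseteq\overline{\cJ}\supseteq\cI$. Otherwise $\cP=\pi(\cQ)$ by Theorem~\ref{thm:comparison}. Then $\cQ$ lies outside $\supp_\cT(\cJ)$, hence outside $\supp_\cT(\cI)$, and so $\cI\subseteq\cP$.

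If $\pi$ is surjective, then $\pi^{-1}$ reflects inclusions, which gives the formula for $\cI$. If a prime $\cP$ is not in the image of $\pi$, then by Lemma~\ref{lem:image} there is an object $Y\in\langle\cP\rangle\cap\cA$ outside $\cP$. The radical ideal generated by $\cP$ and $Y$ has the same support in $\Spc(\cT)$ as $\cP$.
\end{proof}

\begin{corollary}\label{cor:abelian}
If $\cA$ is an abelian category with a biexact symmetric monoidal structure, then $\pi\colon\Spc(\Db(\cA))\to\Spc(\cA)$ is surjective.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:comparison} we need only treat a Serre prime $\cP$. The complexes with cohomology in $\cP$ form a thick subcategory of $\Db(\cA)$ that meets $\cA$ in $\cP$. Now apply Lemma~\ref{lem:image}.
\end{proof}

\subsection{Categories without a hull}\label{subsec:nohull}

The object $Z$ of \eqref{eq:Z} is available in any tensor extriangulated category. By inverting it we can produce a triangulated category from $\cA$ itself.

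We recall a result of \cite{NOS22}. A thick subcategory $\cat{N}$ of an extriangulated category $\cat{B}$ is \emph{biresolving} if each object admits an inflation into, and a deflation from, an object of $\cat{N}$. Consider the composites of inflations with cone in $\cat{N}$ and deflations with cocone in $\cat{N}$, and let $\mathsf{S}$ be the class of their images in the ideal quotient $\cat{B}/[\cat{N}]$. The source of a morphism in $\mathsf{S}$ lies in $\cat{N}$ if and only if its target does. For biresolving $\cat{N}$ the following hold; see \cite[Theorem~3.5 and Corollary~4.27]{NOS22}, where (b) is condition (MR3).
\begin{enumerate}
\item[(a)] The class $\mathsf{S}$ is a multiplicative system, the localisation $\cat{B}/\cat{N}$ of $\cat{B}/[\cat{N}]$ at $\mathsf{S}$ is triangulated, and $\cat{B}\to\cat{B}/\cat{N}$ is extriangulated.
\item[(b)] If both components of a morphism of extensions have image in $\mathsf{S}$, then there is a morphism in $\mathsf{S}$ between the middle terms of the corresponding extriangles.
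\end{enumerate}
It follows that the kernel of $\cat{B}\to\cat{B}/\cat{N}$ is $\cat{N}$. Indeed, if $B$ becomes zero, then by the calculus of fractions some zero morphism $B\to B''$ lies in $\mathsf{S}$. Take an extriangle $B\to N\to B'\dashrightarrow$ with $N\in\cat{N}$, and apply (b) to the morphism $(0,\mathrm{id}_{B'})$ into the split extension of $B'$ by $B''$. This gives $B''\oplus B'\in\cat{N}$, and so $B\in\cat{N}$.

\begin{theorem}\label{thm:nohull}
Let $\cA$ be any tensor extriangulated category. Every prime $\cP$ of $\cA$ that is not Serre is the kernel of an extriangulated functor to a triangulated category.
\end{theorem}

\begin{proof}
We may assume $\cA$ is small. Take $Z\notin\cP$ as in \eqref{eq:Z}, and let $\cat{B}$ be the colimit of the sequence of extriangulated functors
\[
\cA\xrightarrow{Z\otimes-}\cA\xrightarrow{Z\otimes-}\cA\to\cdots\,.
\]
Its objects, morphisms and extensions are given by the respective colimits, and its extriangles are those isomorphic to the image of an extriangle at some stage. Each axiom of \cite[Definition~2.12]{NP19} involves finitely many objects, morphisms, extensions and equations, so $\cat{B}$ is extriangulated.

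An object $W$ lies in $\cP$ if and only if $Z\otimes W$ does. Hence the objects of $\cat{B}$ represented in $\cP$ form a thick subcategory $\cat{N}$, whose preimage at each stage is $\cP$. An object of $\cat{B}$ represented by $W$ is represented by $Z\otimes W$ at the next stage, so tensoring \eqref{eq:Z} with $W$ shows that $\cat{N}$ is biresolving. The composite $\cA\to\cat{B}\to\cat{B}/\cat{N}$ has kernel $\cP$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigid tensor extriangulated categories}\label{sec:rigid}

In this section we finish the proof of Theorem~\ref{thmA} and prove Theorem~\ref{thmB}. We call $\cA$ \emph{rigid} if it is a closed tensor extriangulated category in the sense of \cite{BGLS} and every object is strongly dualisable. Then the duality $(-)^\vee$ takes extriangles to extriangles, and $X^{\vee\vee}\cong X$. The coevaluation $\eta_X\colon\unit\to X\otimes X^\vee$ and the evaluation $X^\vee\otimes X\to\unit$ exhibit $X$ as a retract of $X\otimes X^\vee\otimes X$. Throughout, $\cA$ is rigid with a triangulated hull $\cT$.

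\subsection{Serre ideals}

We start with the standard cancellation property of inflations.

\begin{lemma}\label{lem:cancel}
Let $f\colon K\to L$ and $g\colon L\to M$ be morphisms in $\cA$. If $gf$ is an inflation, then so is $f$.
\end{lemma}

\begin{proof}
A morphism in $\cA$ is an inflation exactly when its cone lies in $\cA$. The cone of $(f,gf)\colon K\to L\oplus M$ is an extension of $\cone(gf)$ by $L$, so lies in $\cA$. An automorphism of $L\oplus M$ turns $(f,gf)$ into $(f,0)$. Thus $\cone(f)\oplus M\in\cA$, and $\cone(f)\in\cA$ by weak idempotent completeness.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\cI$ be an ideal of $\cA$.
\begin{enumerate}
\item The ideal $\cI$ is radical and $\langle\cI\rangle\cap\cA=\cI$. In particular, $\pi$ is surjective.
\item An object lies in $\overline{\cI}$ if and only if it admits an inflation into an object of $\cI$.
\end{enumerate}
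\end{proposition}

\begin{proof}
(1) If $X\otimes X\in\cI$, then the retract $X$ of $X\otimes X^\vee\otimes X$ lies in $\cI$. So $\cI$ is radical. Let $i\colon X\to M$ be an inflation with $X\in\cI$. Then
\[
(\eta_X\otimes M)\circ i=(X\otimes X^\vee\otimes i)\circ(\eta_X\otimes X)
\]
is a split monomorphism followed by an inflation, and its target lies in $\cI$. Dually one treats deflations using the evaluation. Hence $\cI$ is $\unit$-cofinal, and we apply Proposition~\ref{prop:lifting}(2) and Lemma~\ref{lem:image}.

(2) The condition is clearly sufficient. For $X\in\cA$ put
\[
\cS_X:=\{K\in\cA\mid\eta_X\otimes K\text{ is an inflation}\}=\{K\in\cA\mid\cone(\eta_X)\otimes K\in\cA\}\,.
\]
This subcategory contains $X$. By the second description it is closed under extensions and under tensoring with objects of $\cA$. Let $K\to L\to K'\dashrightarrow$ be an extriangle with $L\in\cS_X$. The inflation $K\to L\to X\otimes X^\vee\otimes L$ factors through $\eta_X\otimes K$, so $K\in\cS_X$ by Lemma~\ref{lem:cancel}. In particular, $\cS_X$ is closed under retracts. It is therefore closed under duals, as $L^\vee$ is a retract of $L^\vee\otimes L\otimes L^\vee$. The inflation $K'^\vee\to L^\vee$ now shows that $K'\in\cS_X$.

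Thus $\cS_X$ is a Serre ideal. Each $K\in\cS_X$ has an inflation into $X\otimes X^\vee\otimes K$, so $\cS_X$ is the smallest Serre ideal containing $X$. It follows that $\overline{\cI}$ is the directed union of the $\cS_X$ with $X\in\cI$, which proves the claim.
\end{proof}

\subsection{Classification}

Recall that $\core(\cS)$ is the union, over $K\in\cS$, of the closed sets $\bigcap_{K\rightarrowtail X}\supp_\cT(X)$.

\begin{theorem}\label{thm:rigid}
Let $\cS$ be a Serre ideal of $\cA$. There are mutually inverse bijections
\begin{gather*}
\{\text{ideals }\cI\text{ with }\overline{\cI}=\cS\}\longleftrightarrow\{V\text{ Thomason}\mid\core(\cS)\subseteq V\subseteq\supp_\cT(\cS)\}\,,\\
\cI\mapsto\supp_\cT(\cI)\quad\text{and}\quad V\mapsto\{X\in\cA\mid\supp_\cT(X)\subseteq V\}\,.
\end{gather*}
\end{theorem}

\begin{proof}
Suppose $\overline{\cI}=\cS$. Then $\supp_\cT(\cI)\subseteq\supp_\cT(\cS)$, and $\core(\cS)\subseteq\supp_\cT(\cI)$ by Proposition~\ref{prop:rigid}(2). By Proposition~\ref{prop:rigid}(1) and Corollary~\ref{cor:classification}, the second map recovers $\cI$ from its support.

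Now let $V$ be as in the statement, and let $\cI$ be the ideal of objects of $\cA$ supported in $V$. Then $\cI\subseteq\cS$ by Corollary~\ref{cor:classification}. Let $K\in\cS$. Two inflations $K\to X$ and $K\to X'$ give an inflation
\[
K\to K\otimes K^\vee\otimes K\to X\otimes K^\vee\otimes X'\,,
\]
whose target is supported in $\supp_\cT(X)\cap\supp_\cT(X')$. So the intersection $\bigcap_{K\rightarrowtail X}\supp_\cT(X)$ is filtered. It is contained in $V$, which is open in the constructible topology. By compactness there is an inflation $K\to X$ with $X\in\cI$. Hence $\overline{\cI}=\cS$.

It remains to show $V\subseteq\supp_\cT(\cI)$. The set $V$ is a union of supports of objects, so let $C\in\cT$ be supported in $V$. By compactness $\supp_\cT(C)\subseteq\supp_\cT(K)$ for some $K\in\cS$. Choose an inflation $K\to X$ with $X\in\cI$. Lemma~\ref{lem:syzygy} provides $W\in\cA$ with
\[
\supp_\cT(W\oplus X)=\supp_\cT(C)\cup\supp_\cT(X)\subseteq V\,.
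\]
Thus $W\oplus X\in\cI$ and $\supp_\cT(C)\subseteq\supp_\cT(\cI)$.
\end{proof}

When $\cA=\cT$ every morphism is an inflation. The only Serre ideal is then $\cT$, its core is empty, and the statement reduces to Balmer's classification.

\subsection{Examples}

We call $X\in\cA$ \emph{faithful} if $\eta_X$ is an inflation. Every non-zero object is faithful in a rigid abelian category with simple unit, and likewise in the category of vector bundles on a connected scheme.

\begin{corollary}\label{cor:collapse}
Let $\cA\neq0$ be a weakly idempotent complete rigid tensor exact category whose non-zero objects are faithful. Put $\cT:=\Db(\cA)$ and
\[
F:=\bigcap_{0\neq X\in\cA}\supp_\cT(X)\,.
\]
The non-zero ideals of $\cA$ correspond bijectively to the Thomason subsets of $\Spc(\cT)$ containing $F$. Moreover, $\pi$ identifies $\Spc(\cA)$ with the quotient space obtained from $\Spc(\cT)$ by collapsing $F$ to a point.
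\end{corollary}

\begin{proof}
Inflations are monomorphisms, so the zero ideal is Serre. For $X\neq0$ and any $K$ there is an inflation $K\to X\otimes X^\vee\otimes K$. Hence the zero ideal is prime, every other ideal $\cI$ has $\overline{\cI}=\cA$, and $\core(\cA)\subseteq F$. An inflation with source $\unit$ has non-zero target, so $\core(\cA)=F$. The first claim now follows from Theorem~\ref{thm:rigid}.

The map $\pi$ is surjective, its fibre over the zero ideal is $F$, and by Theorem~\ref{thm:comparison} all other fibres are points. It remains to show that each closed set $E$ which contains or avoids $F$ is the preimage of a closed set. We write $E$ as a filtered intersection of sets $\supp_\cT(C)$. If $E\supseteq F$, then each of these is the support of an object of $\cA$, by the first claim and compactness.

If $E\cap F=\emptyset$, we show that $E$ is empty. By compactness there are $C\in\cT$ and $0\neq X\in\cA$ with $E\subseteq\supp_\cT(C)$ and $\supp_\cT(X\otimes C)=\emptyset$. Passing to tensor powers we may assume $X\otimes C=0$. The object $Q:=\cone(\eta_X)$ lies in $\cA$ and satisfies $Q\otimes C\cong\Sigma C$. So if $C\in\cA^{[a,b]}$, then $\Sigma^NC\cong Q^{\otimes N}\otimes C$ lies in both $\cA^{[a+N,b+N]}$ and $\cA^{[a,b]}$. For $N>b-a$ there are no non-zero morphisms from the former to the latter. Hence $C=0$.
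\end{proof}

\begin{example}\label{ex:bundles}
Let $B$ be a quasi-compact scheme with an ample family of line bundles. Then $\Db(\vect B)$ is the category of perfect complexes \cite{TT90}, and its spectrum is $B$ with the usual supports \cite{Tho97,BKS07}. The support of a vector bundle is open and closed, and every open and closed subset occurs. By Proposition~\ref{prop:rigid} and Corollary~\ref{cor:classification}, the ideals of $\vect B$ correspond to the unions of such subsets. Hence $\Spc(\vect B)$ is the profinite space $\pi_0(B)$ of connected components.

In particular, $\Spc(\proj R)=\pi_0(\operatorname{Spec}R)$ for every commutative ring $R$. Local rings, polynomial rings over principal ideal domains and hereditary noetherian rings were treated in \cite{BGLS}.
\end{example}

\begin{example}\label{ex:equivariant}
Let $B$ be as above, non-empty and connected, and let a finite group $G$ act on $B$. Corollary~\ref{cor:collapse} applies to the category $\cA$ of equivariant vector bundles. We claim that $F=\supp_\cT(\Ind\mathcal{O}_B)$, where $\Ind\colon\vect B\to\cA$ is induction.

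Let $0\neq X\in\cA$. By Example~\ref{ex:bundles} the bundles $\Res X\otimes W$, for $W\in\vect B$, generate $\vect B$ as a thick subcategory. Induction is exact and $\Ind(\Res X\otimes W)\cong X\otimes\Ind W$. So $\Ind\mathcal{O}_B$ lies in the ideal generated by $X$, which proves the claim.

Thus $\Spc(\cA)$ consists of one closed point together with the spectrum of the Verdier quotient of $\Db(\cA)$ by the ideal generated by $\Ind\mathcal{O}_B$. For the trivial action on the spectrum of a field $k$, this is the known description of $\Spc(\modu kG)$. In general $\cA$ need not have any non-zero projective object.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counterexamples}\label{sec:counter}

By Theorem~\ref{thm:comparison}, only a Serre prime can fail to have a unique lift. We now prove Theorem~\ref{thmC} by exhibiting one with no lift and one with several.

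\subsection{A prime with no lift}

We build a configuration of exact sequences which forces an object $Y$ to vanish as soon as five other objects do. The main task is to keep every tensor power of $Y$ out of the ideal generated by those five.

Let $k$ be a field and let $\Lambda$ be the $k$-linear category given by the quiver
\[
\begin{tikzcd}
& p & q & \\
a \ar[r] & c \ar[r] \ar[u] & d \ar[r] \ar[u] & f \\
& b \ar[u] & &
\end{tikzcd}
\]
subject to the vanishing of the four paths
\[
a\to c\to p\,,\qquad b\to c\to p\,,\qquad c\to d\to q\,,\qquad a\to c\to d\to f\,.
\]
There is at most one path between two vertices, and an unlabelled arrow denotes this path. Let $\modu\Lambda^{\otimes n}$ be the category of $k$-linear functors from $\Lambda^{\otimes n}$ to finite-dimensional vector spaces, and let $\mathsf{K}$ be the bounded homotopy category of the additive hull of $\Lambda$. Evaluating $W\in\modu\Lambda^{\otimes n}$ on $C_1,\dots,C_n\in\mathsf{K}$ and totalising gives a complex of vector spaces $W(C_1,\dots,C_n)$. It is exact in $W$ and triangulated in each $C_i$.

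Our \emph{test complexes} are the seven vertices, placed in degree $0$, and
\[
G_1:=(b\to c)\,,\qquad G_2:=(c\to p\oplus d)\,,\qquad G_3:=(a\to d\to q\oplus f)\,,
\]
each with its rightmost term in cohomological degree $0$. Let $\cat{C}\subseteq\mathsf{K}$ be the closure under extensions of the objects $\Sigma^{-j}G$, for $G$ a test complex and $j\geq0$. We define
\[
\cat{E}_n:=\{W\in\modu\Lambda^{\otimes n}\mid H^{<0}W(C_1,\dots,C_n)=0\text{ for all }C_1,\dots,C_n\in\cat{C}\}\,.
\]
It suffices to check this condition on test complexes. The subcategory $\cat{E}_n$ is closed under extensions, direct summands and permutations of the variables. By the K\"unneth formula, external tensor products satisfy $\cat{E}_i\boxtimes\cat{E}_j\subseteq\cat{E}_{i+j}$.

Consider the sequences $W=(W_n)_{n\geq0}$, where $W_n$ is an $\mathfrak{S}_n$-equivariant object of $\modu\Lambda^{\otimes n}$ and almost all $W_n$ vanish. They form an abelian category. As for symmetric sequences of vector spaces, Day convolution
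\[
(W\otimes W')_n:=\bigoplus_{i+j=n}\Ind_{\mathfrak{S}_i\times\mathfrak{S}_j}^{\mathfrak{S}_n}(W_i\boxtimes W'_j)
\]
is a biexact symmetric monoidal structure, whose unit is $k$ placed at $n=0$. Let $\cA$ be the subcategory of sequences with $W_n\in\cat{E}_n$ for all $n$. By the above, $\cA$ is an idempotent complete Hom-finite tensor exact category. It contains $\cat{E}_1$ as the sequences concentrated at $n=1$.

For $C\in\mathsf{K}$ and $W\in\cA$ put
\[
\Phi_C(W):=\bigoplus_{n\geq0}H^0W_n(C\oplus f,\dots,C\oplus f)\,.
\]
A morphism $\gamma\colon C\to C'$ induces a natural transformation $\Phi_\gamma\colon\Phi_C\to\Phi_{C'}$, by applying $\gamma\oplus\mathrm{id}_f$ in each variable. This is compatible with composition. We use the complexes
\[
S:=(b\to c\to p)\quad\text{and}\quad S':=(b\to d\to q)\,,
\]
with middle terms in degree $0$, and the chain map $\mu\colon c\to S'$ given by $c\to d$.

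\begin{lemma}\label{lem:key}
For $W\in\cA$ we have $\Phi_S(W)=0$ if and only if the map $\Phi_\mu(W)\colon\Phi_c(W)\to\Phi_{S'}(W)$ is zero.
\end{lemma}

\begin{proof}
The complex $S$ has the subcomplex $\Sigma^{-1}p$ with quotient $G_1$, so $S\in\cat{C}$. The identity of $b$ and the arrow $c\to d$ define a chain map $G_1\to S'$. The cone of the composite $\alpha\colon S\to G_1\to S'$ is homotopy equivalent to $(c\to p\oplus d\to q)$, in degrees $-1,0,1$. This is an extension of $G_2$ by $\Sigma^{-1}q$. Hence $\cone(\alpha)$ and $S'$ lie in $\cat{C}$. Changing one variable at a time, the vanishing of $H^{-1}$ in the definition of $\cat{E}_n$ shows that $\Phi_\alpha(W)$ is injective.

Suppose $\Phi_\mu(W)=0$. The map $\mu$ factors as $c\to G_1\to S'$, and $\Phi_c(W)\to\Phi_{G_1}(W)$ is surjective because $G_1$ is concentrated in degrees $\leq0$ with $c$ in degree $0$. So $\Phi_{G_1}(W)\to\Phi_{S'}(W)$ is zero. Then the injective map $\Phi_\alpha(W)$ is zero, and $\Phi_S(W)=0$.

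For the converse, consider the complex
\[
U:=(a\oplus b\to c\oplus d\to p\oplus q)
\]
in degrees $-1,0,1$, whose non-zero components are $a\to c$, $a\to d$, $b\to c$, $c\to p$ and $d\to q$. It has the subcomplex $S$ with quotient $(a\to d\to q)$, and the latter is the quotient of $\Sigma^{-1}G_3$ by $\Sigma^{-1}f$. Hence
\[
U\in\{S\}*\{\Sigma^{-1}G_3\}*\{f\}\,.
\]
Suppose $\Phi_S(W)=0$. Then $H^0W_n(C_1,\dots,C_n)=0$ whenever all $C_i\in\{S,f\}$. By the definition of $\cat{E}_n$, the same holds when all $C_i\in\cat{C}$ and one of them is $\Sigma^{-1}G_3$. So it holds for all $C_i$ in the closure under extensions of $S$, $f$ and $\Sigma^{-1}G_3$. This gives $\Phi_U(W)=0$.

It remains to factor $\mu$ through $U$. The arrow $\theta\colon c\to d$ defines a chain map $c\to U$ into the summand $d$. Define $U\to S'$ in degrees $-1,0,1$ by
\[
(0,-\mathrm{id}_b)\,,\qquad(-\theta,\mathrm{id}_d)\,,\qquad(0,\mathrm{id}_q)\,.
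\]
Both are chain maps since $c\to d\to q$ vanishes, and their composite is $\mu$.
\end{proof}

\begin{theorem}\label{thm:nolift}
The subcategory $\cP:=\{W\in\cA\mid\Phi_S(W)=0\}$ is a Serre prime of $\cA$. There is an object $Y\notin\cP$ that is annihilated by every extriangulated functor on $\cA$ which annihilates $\cP$. In particular, $\cP$ is not in the image of $\Spc(\Db(\cA))\to\Spc(\cA)$.
\end{theorem}

\begin{proof}
As $S\oplus f\in\cat{C}$, the complexes defining $\Phi_S$ have no cohomology in negative degrees. So $\Phi_S$ is left exact on $\cA$, and $\cP$ is closed under extensions and admissible subobjects. For the same reason, the K\"unneth formula shows that $\Phi_S(W\otimes W')=0$ if and only if $\Phi_S(W)=0$ or $\Phi_S(W')=0$. Also $\Phi_S(\unit)=k$. The functor $\Phi_c$ is exact, so the vanishing of $\Phi_\mu$ passes to admissible quotients. By Lemma~\ref{lem:key}, $\cP$ is closed under admissible quotients too. Hence $\cP$ is a Serre prime.

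A representation $W$ of $\Lambda$ lies in $\cat{E}_1$ exactly when $W(b)\to W(c)$ and $W(c)\to W(p)\oplus W(d)$ are injective and
\[
0\to W(a)\to W(d)\to W(q)\oplus W(f)
\]
is exact. It then lies in $\cP$ exactly when $W(f)=0$ and $W(b)\to W(c)\to W(p)$ is exact. We write, for example, $[acd]$ for the representation with $k$ at the vertices $a,c,d$, zero elsewhere, and identity maps between the copies of $k$. There are short exact sequences in $\cat{E}_1$
\begin{gather*}
[q]\rightarrowtail[dqf]\twoheadrightarrow[df]\,,\qquad
[df]\rightarrowtail[cpdf]\twoheadrightarrow[cp]\,,\\
[p]\rightarrowtail[cpdf]\twoheadrightarrow[cdf]\,,\qquad
[cdf]\rightarrowtail[acd]\oplus[bcdf]\twoheadrightarrow[abcd]\,,
\end{gather*}
where the last inflation is the diagonal at $c$ and $d$. The objects $[q]$, $[cp]$, $[p]$, $[abcd]$ and $[dq]$ lie in $\cP$, whereas $Y:=[acd]$ does not.

Let $\mathsf{F}$ be an extriangulated functor annihilating $\cP$. By these four sequences, $\mathsf{F}$ inverts every morphism in the chain
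\[
[dqf]\to[df]\to[cpdf]\to[cdf]\to Y\oplus[bcdf]\,.
\]
So $\mathsf{F}$ sends the component $[dqf]\to Y$ to a split epimorphism. This component is the identity at $d$ and zero elsewhere, so it factors through $[dq]\in\cP$. Hence $\mathsf{F}(Y)=0$. Taking for $\mathsf{F}$ the functor $\cA\to\Db(\cA)/\langle\cP\rangle$ gives $Y\in\langle\cP\rangle$, and the last claim follows from Lemma~\ref{lem:image}.
\end{proof}

By Corollary~\ref{cor:classification}, this shows that the Serre ideal $\overline{\cI}$ cannot be omitted from Theorem~\ref{thmA}(3).

\subsection{A prime with several lifts}

Fix $t\in\mathbb{C}\setminus\mathbb{Z}$. Let $\cat{V}_t$ be the universal $\mathbb{C}$-linear idempotent complete symmetric monoidal category on an object $V$ of dimension $t$ with a non-degenerate alternating form. Up to a sign in the symmetry this is Deligne's category $\operatorname{Rep}(O_{-t})$. It is rigid and semisimple with simple unit, and the Brauer diagrams form a basis of the morphisms between tensor powers of $V$; see \cite[Section~9]{Del07}. The \emph{degree} of a simple object is the least $m$ such that it is a summand of $V^{\otimes m}$.

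Let $\cA$ now be the category of modules in $\cat{V}_t$ over $V$, regarded as an abelian Lie algebra. This is a rigid abelian tensor category with simple unit, and its objects have finite length.

\begin{theorem}\label{thm:twolifts}
At least two primes of $\Db(\cA)$ lie over the zero ideal of $\cA$.
\end{theorem}

\begin{proof}
A tensor product of non-zero objects of $\cA$ is non-zero. So the zero ideal of $\Db(\cA)$ is prime, by the K\"unneth formula. We construct a second prime from a functor of Duflo--Serganova type; compare \cite{DS05}.

Consider $\mathbb{Z}/2$-graded objects of $\cat{V}_{t+1}$ with the Koszul symmetry. Let $V'$ be the generator of $\cat{V}_{t+1}$ in even degree, and $\Pi$ the unit in odd degree. The orthogonal sum $V'\oplus\Pi$ has dimension $t$ and a non-degenerate alternating form, so there is a symmetric monoidal functor $\Res$ on $\cat{V}_t$ with $\Res V=V'\oplus\Pi$. For $X\in\cA$ the summand $\Pi$ acts on $\Res X$ by an odd operator, which squares to zero since $V$ is abelian. This gives an exact monoidal functor from $\cA$ to $\mathbb{Z}/2$-graded complexes in $\cat{V}_{t+1}$. Totalising and taking homology, we obtain a homological functor $\mathsf{H}$ on $\Db(\cA)$. It is monoidal because $\cat{V}_{t+1}$ is semisimple. Hence its kernel $\cQ$ is a prime.

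We claim $\cQ\cap\cA=0$. Let $0\neq X\in\cA$, and let $L$ be a simple summand of $X$ in $\cat{V}_t$ of maximal degree $m$. The odd part of $\Res(V^{\otimes j})$ is a sum of copies of $V'^{\otimes i}$ with $i<j$. So all simple summands of the odd part of $\Res X$ have degree less than $m$. On the other hand, $L$ is the image of an idempotent $e$ on $V^{\otimes m}$. The endomorphisms of $V^{\otimes m}$ factoring through sums of lower tensor powers are spanned by the diagrams that are not permutations. So some permutation has a non-zero coefficient in $e$. The component of $\Res(e)$ on $V'^{\otimes m}$ is the same linear combination of diagrams, and therefore does not factor through sums of lower tensor powers of $V'$. Hence the even part of $\Res L$ has a simple summand of degree $m$. It cannot cancel against the odd part of $\Res X$, so $\mathsf{H}(X)\neq0$.

Finally we show $\cQ\neq0$. Let $M$ be $V\oplus\unit$, with action given by the form $V\otimes V\to\unit$. Let $M'$ be $\unit\oplus V$, with action given by the identity $V\otimes\unit\to V$. The identity of $V$ defines a morphism $g\colon M\to M'$ in $\cA$ that is not invertible. The differentials on $\Res M$ and $\Res M'$ cancel $\Pi$ against $\unit$, so $\mathsf{H}(g)$ is the identity of $V'$. Thus $\cone(g)$ is a non-zero object of $\cQ$.
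\end{proof}

In particular, the closed set collapsed in Corollary~\ref{cor:collapse} can have more than one point even when $\cA$ is abelian.

\end{document}
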